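\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Computer-Free Lower Bound on the Number of\\ Pseudoline Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that there are more than $2^{0.3002\,n^2}$ non-isomorphic
simple arrangements of $n$ pseudolines once $n$ is large. This implies the lower
bound of Dallant (2024), whose constant is $0.2604$, and its improvement to
$0.2721$ by Cort\'es K\"uhnast, Dallant, Felsner and Scheucher (2024). Both
earlier proofs use twelve bundles of lines, nineteen regions and extensive
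computer enumeration. Ours draws a sorting network on each of four bundles, and
shows by averaging that two thirds of the swaps can be pushed freely to either
side of a line of another bundle. It uses neither recursion nor a computer. The
sorting networks are counted by a known product formula, and we include a proof
of the part that we need.
\end{abstract}

\section{Introduction}

An arrangement of $n$ pseudolines is a family of $n$ simple curves in the plane,
each coming from infinity on the left and leaving to infinity on the right, any
two of which have exactly one common point, where they cross. It is simple if no
point lies on three curves. We label the curves from bottom to top on the far
left. Two arrangements are isomorphic if a homeomorphism of the plane takes one
to the other and respects the labels and directions of the
curves.\footnote{The curves are often required to be $x$-monotone, as in
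\cite{Dallant2024}. This gives the same isomorphism classes, since every
arrangement is isomorphic to a wiring diagram \cite{Goodman1980}; see also
\cite[Ch.~6]{FelsnerBook}.} In particular, the isomorphism class determines the
order in which each curve meets the others.

Write $B_n$ for the number of isomorphism classes of simple arrangements of $n$
pseudolines, and $b_n:=\log_2 B_n$. Knuth \cite{Knuth1992} proved that $b_n/n^2$
lies asymptotically between $1/6$ and $0.7925$. The upper constant was reduced by
Felsner \cite{Felsner1997}, by Felsner and Valtr \cite{FelsnerValtr2011}, and most
recently to $0.6496$ by Dallant \cite{Dallant2025}.

The lower constant was raised to $0.1887$ by Felsner and Valtr
\cite{FelsnerValtr2011}, using the rhombic tilings of a hexagon, and to $0.2083$
by Dumitrescu and Mandal \cite{Dumitrescu2020}, who resolved the multiple points of
line arrangements with up to twelve slopes. Dallant \cite{Dallant2024} reached
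$0.2604$ by cutting such an arrangement into pieces and counting the redrawings of
each piece, which took about $85$ hours of processor time. Together with Cort\'es
K\"uhnast, Felsner and Scheucher, who had found a similar method independently, he
then obtained $0.2721$ \cite{CDFS2024}. This is the best earlier bound we know of.

Here we prove by hand that $b_n>0.3002\,n^2$ for all large $n$.

\paragraph*{Bundle constructions.}
The lower bounds in
\cite{FelsnerValtr2011,Dumitrescu2020,Dallant2024,CDFS2024} follow the plan of a
construction in Matou\v{s}ek's book \cite[Sec.~6.2]{Matousek2002}. One takes a few
bundles of parallel lines and counts the ways to perturb them where three or more
bundles overlap. The lines within each bundle are made to cross afterwards,
recursively and far from the other bundles.

We also start from bundles, but no three of them overlap. Instead, the lines of a
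bundle cross each other \emph{while} they pass through the other bundles. The
arrangement then records the time at which each of these crossings happens,
measured by the number of foreign lines passed so far. Knuth's recurrence
$B_{2m}\ge 2^{\binom m2}B_m$ \cite{Knuth1992} can be read in this way: $m$ wires
reverse their order in $m$ rounds, one further line runs through the swaps of each
round, and each swap is pushed to one side of that line or the other. We borrow
this two-way choice. Our gain comes from letting every bundle act as a clock for
all the others, so that each crossing between two bundles is used twice, and from
allowing all networks with the available number of rounds.

\section{Networks and their drawings}

Throughout, $m\ge2$ is an even integer and $N:=\binom m2$.

\begin{definition}
A \emph{site} is a pair $(i,j)$ of integers of equal parity with $1\le i\le m-1$
and $1\le j\le 3m$. We call $i$ its \emph{level} and $j$ its \emph{layer}. Given a
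set $D$ of sites, put $m$ wires in positions $1,\dots,m$ and, for $j=1,\dots,3m$
in turn, swap the wires in positions $i$ and $i+1$ for every $(i,j)\in D$. We call
$D$ a \emph{network} if every two wires are swapped exactly once. The number of
networks is denoted by $M$.
\end{definition}

The swaps of one layer involve disjoint positions, so their order is irrelevant. A
set of sites is a network if and only if it has $N$ elements and its swaps reverse
the order of the wires. For example, the sites of the first $m$ layers form a
network, the odd--even transposition sort.

\paragraph*{Rotating a network.}
We need a standard symmetry (see e.g.\ \cite{CLS2014}). Let $\rho$ be the
permutation of the sites which turns the first two layers upside down and moves
them to the end:
\[
\rho(i,j):=\begin{cases}(i,\ j-2)&\text{if } j\ge3,\\
(m-i,\ j+3m-2)&\text{if } j\le2.\end{cases}
\]

\begin{proposition}\label{prop:rotation}
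The map $\rho$ permutes the networks. The probability that a uniformly random
network contains the site $(i,j)$ is a number $p_i$ independent of $j$, and
$\sum_i p_i=(m-1)/3$.
\end{proposition}

\begin{proof}
Let $s_i$ be the transposition of $i$ and $i+1$, and let $w$ be the reversal.
Write the product of the swaps of a network $D$ as $w=gh$, where $g$ comes from
the first two layers. Since $s_{m-i}=w^{-1}s_iw$, the product for $\rho(D)$ is
$h\cdot w^{-1}gw=w$. So $\rho(D)$ is a network. It follows that $(i,j)$ and
$(i,j-2)$ lie in equally many networks. Each level has $3m/2$ sites, so
$\frac{3m}2\sum_ip_i=N$.
\end{proof}

\paragraph*{Drawing four networks.}
Take four non-vertical lines in general position. Replace each by a \emph{bundle}
of $m$ parallel lines, directed from left to right and numbered from bottom to top.
The \emph{slab} of a bundle is the convex hull of its lines. We make the bundles so
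narrow that no three slabs meet. Any two bundles then form a \emph{grid} of
$(m-1)^2$ parallelograms, which we call \emph{cells}. There are six grids.

Each slab is cut by the $3m$ lines of the other bundles, one after another. Call
these its \emph{transversals}, and number them from left to right. We identify the
site $(i,j)$ of a bundle with the segment of its $j$th transversal between its
lines $i$ and $i+1$. By the parity condition on sites,
\begin{equation}\label{eq:cell}
\text{every cell has exactly two sites among its sides, one for each of its two bundles.}
\end{equation}

\begin{definition}
A \emph{drawing} consists of a network for each bundle and a choice of side for
each of the $4N$ sites that these networks use. The \emph{rung} of a used site is a
copy of the site, shifted slightly along its bundle to the chosen side. The drawing
is \emph{valid} if its rungs are pairwise disjoint.
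\end{definition}

A rung joins two consecutive lines of its bundle and meets no other line (see
Figure~\ref{fig:rungs}). Rungs of the same bundle are disjoint. Hence two rungs can
only meet if they come from the two sites of one cell and both have been shifted
into that cell.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05]
  \begin{scope}[shift={(-6.2,1)}]
    \draw (0,0)--(1.6,0) (0,1)--(1.6,1);
    \draw[red,very thick] (0.8,0)--(0.8,1);
    \draw[->] (1.95,0.5)--(2.65,0.5);
    \draw (3,0)--(3.7,0)--(3.9,1)--(4.6,1);
    \draw (3,1)--(3.7,1)--(3.9,0)--(4.6,0);
  \end{scope}
  \foreach \a/\b in {0/0,2/0,1/1,0/2,2/2}
    {\fill[black!15] (\a,\b) rectangle ++(1,1);}
  \foreach \a in {0,1,2,3}
    {\draw (-0.4,\a)--(3.4,\a); \draw (\a,-0.4)--(\a,3.4);}
  \draw[line width=2pt] (1,1)--(1,2) (2,2)--(2,3) (1,1)--(2,1);
  \draw[red,very thick] (1.2,1)--(1.2,2) (2.2,2)--(2.2,3);
  \draw[red,thick,dashed] (0.8,1)--(0.8,2) (1.8,2)--(1.8,3);
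  \draw[blue,very thick] (1,0.8)--(2,0.8);
\end{tikzpicture}
\caption{Left: a rung becomes a crossing. Right: a grid with three used sites
(bold) and their rungs. Each of the two vertical rungs may be moved to its dashed
position. Both sites of the central cell are used, and we keep the horizontal rung
out of that cell.}
\label{fig:rungs}
\end{figure}

\begin{proposition}\label{prop:drawings}
The number of valid drawings is at most $B_{4m}$.
\end{proposition}

\begin{proof}
Take a valid drawing. In a thin neighbourhood of each rung, cut the two lines it
joins and reconnect them crosswise. This turns each bundle into $m$ simple curves
which advance along its slab and follow the wires of its network. Two curves of the
same bundle therefore cross exactly once.

Let $\alpha$ and $\beta$ be curves of different bundles. They meet, because
$\alpha$ traverses the slab of $\beta$. Near any common point both follow original
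lines of their bundles, so $\alpha$ crosses the directed curve $\beta$ in the same
sense every time, say from its left to its right. But $\beta$ separates the plane,
so consecutive crossings along $\alpha$ have opposite senses. Thus $\alpha$ and
$\beta$ cross exactly once. No point lies on three curves, and we have a simple
arrangement of $4m$ pseudolines.

It remains to recover the drawing from the isomorphism class. Follow a curve from
the left. Its label tells us its bundle and the line on which it starts. It moves
up one line when it crosses a curve of its bundle with a larger label, and down one
line when it crosses one with a smaller label. So we know the level $i$ of each rung
it passes. If it has crossed $k$ curves of other bundles before this rung, the rung
lies after exactly $k$ transversals. Its layer is then the one of $k$ and $k+1$
which has the parity of $i$, and this also determines its side.
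\end{proof}

\section{Counting networks}\label{sec:counting}

\begin{proposition}\label{prop:count}
We have
\[
M\ \ge\ \prod_{i=0}^{m-1}\prod_{r=1}^{2m}\frac{r+2i}{r+i}
\ =\ 2^{\left(8-\frac92\log_23+o(1)\right)m^2}.
\]
\end{proposition}

This is known, and in fact holds with equality. Networks correspond to the
$m$-triangulations of a convex $3m$-gon \cite{PP2012,Stump2011,CLS2014}, which were
counted by Jonsson \cite{Jonsson2005}. An equivalent count, based on a formula of
Proctor, was given by Fomin and Kirillov \cite{FK1997}. A reader who accepts it can
go on to Section~\ref{sec:warmup}.

To keep the paper self-contained we give a direct proof, assembled from known
techniques. Lemma~\ref{lem:symmetric} is the Yang--Baxter argument of Fomin,
Stanley and Kirillov \cite{FS1994,FK1996}. Lemma~\ref{lem:schur} identifies a
polynomial by its zeros, as in the method of restriction equations \cite{FR2000}.
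The weights are suggested by the connection with skew-symmetric matrices of bounded
rank \cite{HT1984,JW2006}.

Take variables $x_0,\dots,x_{3m-1}$, with indices read modulo $3m$, and put
\[
\omega(i,j):=x_{(j-i)/2}+x_{m+(j+i)/2},\qquad
Z:=\sum_{\text{networks }D}\ \prod_{(i,j)\in D}\omega(i,j).
\]
The polynomial $Z$ is homogeneous of degree $N$, and $Z(1,\dots,1)=2^NM$.

\begin{lemma}\label{lem:symmetric}
The polynomial $Z$ is symmetric.
\end{lemma}

\begin{proof}
Applying $\rho$ to a site has the effect of substituting $x_{p-1}$ for each $x_p$
in its weight. By Proposition~\ref{prop:rotation}, $Z$ is invariant under this
cyclic shift. So it suffices to show that $x_0$ and $x_1$ can be exchanged.

Consider formal linear combinations of orderings of the wires $1,\dots,m$. Let
$u_i$ be the linear operator which swaps the wires in positions $i,i+1$ if they are
in increasing order, and gives $0$ otherwise. Products of operators are applied
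from left to right. We have $u_i^2=0$ and $u_iu_{i-1}u_i=u_{i-1}u_iu_{i-1}$, and
$u_i$ commutes with $u_k$ unless $|i-k|=1$. For $h_i(a):=1+au_i$, expanding both
sides gives
\begin{align}
h_i(a)\,h_i(b)&=h_i(a+b),\label{eq:add}\\
h_i(a)\,h_{i-1}(b)\,h_i(b-a)&=h_{i-1}(b-a)\,h_i(b)\,h_{i-1}(a).\label{eq:yb}
\end{align}
Apply the factors $h_i(\omega(i,j))$ of all sites, layer by layer, to the
increasing ordering. The coefficient of the decreasing ordering in the result is
$Z$.

Call the sites $(i,i+2p)$, listed by increasing $i$, the $p$th \emph{diagonal}. We
may apply the factors diagonal by diagonal instead, since this preserves the order
of any two sites in adjacent levels. For every site we have $-m<(j-i)/2<3m$ and
$m<m+(j+i)/2<3m$, so $x_0$ and $x_1$ occur only on diagonals $0$ and $1$. With
$y_i:=x_{m+i}$, and after commuting factors, these two diagonals contribute
\[
h_1(x_0+y_1)\cdot\prod_{i=2}^{m-1}\Big(h_i(x_0+y_i)\,h_{i-1}(x_1+y_i)\Big)\cdot
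h_{m-1}(x_1+y_m).
\]
By \eqref{eq:add}, the last factor equals $h_{m-1}(x_1-x_0)\,h_{m-1}(x_0+y_m)$. Move
the factor with argument $x_1-x_0$ to the left using \eqref{eq:yb}. Each time it
passes a bracket, its index drops by one and $x_0,x_1$ are exchanged in that
bracket. Finally it merges with $h_1(x_0+y_1)$ to give $h_1(x_1+y_1)$. We have
arrived at the same product with $x_0$ and $x_1$ exchanged.
\end{proof}

Let $e_q:=q$ for $0\le q<2m$, and $e_{2m+i}:=2m+2i$ for $0\le i<m$. Exactly $m$ of
these $3m$ numbers are odd. The quotient
\[
S:=\det\big(x_p^{e_q}\big)_{0\le p,q<3m}\Big/\det\big(x_p^{q}\big)_{0\le p,q<3m}
\]
is a Schur polynomial. It is symmetric, has degree $\sum_q(e_q-q)=N$, and its
lexicographically leading coefficient is $1$.

\begin{lemma}\label{lem:schur}
We have $Z=\gamma S$ for some positive integer $\gamma$.
\end{lemma}

\begin{proof}
For a symmetric polynomial $F$ in our $3m$ variables and $0\le r\le m+1$, write
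\[
F_r:=F(z_1,-z_1,\dots,z_r,-z_r,v_1,\dots,v_{3m-2r}).
\]
We first check that $Z_{m+1}=S_{m+1}=0$. In a network, the wire starting in
position $1$ is swapped in $m-1$ different layers, so its first swap is in a layer
$j\le 2m+2$. This swap is thus at a site $(1,2p+1)$ with $0\le p\le m$, of weight
$x_p+x_{p+m+1}$. Hence $Z$ vanishes when these $m+1$ disjoint pairs of variables
all sum to zero. In the numerator of $S$, the difference of the rows of $z_k$ and
$-z_k$ is supported on the $m$ columns with odd exponent. Any $m+1$ such differences
are linearly dependent, so the numerator vanishes. The denominator does not vanish
identically.

Now let $F$ be any symmetric polynomial of degree at most $N$ with $F_{m+1}=0$.
Whenever $F_{r+1}=0$, symmetry shows that $F_r$ is divisible by each $v_p+v_q$ with
$p<q$, and so by their product, which has degree $\binom{3m-2r}{2}$. For $r=m$ this
degree is $N$, so $F_m$ is a constant multiple of the product. For $r<m$ the degree
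exceeds $N$, so $F_{r+1}=0$ forces $F_r=0$. Hence, if the constant is zero, then
$F=F_0=0$.

These polynomials $F$ therefore form a space of dimension at most one, and
$Z=\gamma S$. The number $\gamma$ is the leading coefficient of $Z\neq0$, which is a
positive integer.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
At $x_p=z^p$ both determinants in $S$ are Vandermonde determinants. Letting
$z\to1$, we get
\[
2^NM\ \ge\ S(1,\dots,1)=\prod_{p<q}\frac{e_q-e_p}{q-p}
=2^N\prod_{i=0}^{m-1}\prod_{r=1}^{2m}\frac{r+2i}{r+i}.
\]
Here the pairs with $p\ge2m$ give $2^N$, and the pairs $(p,q)=(2m-r,2m+i)$ give the
double product. The natural logarithm of the double product, divided by $m^2$, is a
Riemann sum of a bounded function which is continuous away from the origin. It
tends to
\[
\int_0^1\!\!\int_0^2\ln\frac{x+2y}{x+y}\,dx\,dy
=(6\ln2-3)-\Big(\tfrac92\ln3-2\ln2-3\Big)=8\ln2-\tfrac92\ln3.\qedhere
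\]
\end{proof}

\section{Warm-up construction}\label{sec:warmup}

We first show that any four networks have at least one valid drawing. Colour each
face of the arrangement of the $4m$ straight lines black or white, according to the
parity of the number of lines below it. Every site then has a black side and a white
side. In each grid, assign black to one of the two bundles and white to the other.
Every site lies in one grid, and we call the side which has the colour of its bundle
in that grid its \emph{home} side.

By \eqref{eq:cell}, each cell is on the home side of exactly one of its two sites.
So if we put every rung at home, no cell receives two rungs and the drawing is
valid. Proposition~\ref{prop:drawings} gives $B_{4m}\ge M^4$. With
Proposition~\ref{prop:count}, this already yields the constant
$2-\frac98\log_23>0.2168$, which exceeds that of Dumitrescu and Mandal.

\section{The main construction}

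We now let most of the rungs leave home. Given a network for each bundle, call a
cell \emph{contested} if both of its sites are used, and let $X$ be the number of
contested cells.

\paragraph*{Freezing a few rungs.}
A contested cell is on the home side of one of its two sites. \emph{Freeze} the rung
of the other site, that is, put it on its own home side, which is outside the cell.
This freezes at most $X$ rungs. Choose the sides of all remaining rungs
arbitrarily. A cell which is not contested receives at most one rung, and by the
freezing so does a contested cell. The four networks therefore have at least
$2^{4N-X}$ valid drawings.

\paragraph*{Counting contested cells.}
Choose the four networks independently and uniformly at random. In a grid, consider
the cell between lines $i,i+1$ of one bundle and lines $k,k+1$ of the other. Its
sites have levels $i$ and $k$ and belong to different bundles. By
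Proposition~\ref{prop:rotation} it is contested with probability $p_ip_k$. Summing
over the cells of the six grids,
\[
\mathbb E[X]=6\Big(\sum_ip_i\Big)^2=\frac23(m-1)^2\le\frac43N.
\]

\paragraph*{Putting everything together.}
There are $M^4$ choices for the four networks. By convexity, the number of valid
drawings is at least
\[
M^4\cdot\mathbb E\big[2^{4N-X}\big]\ \ge\ M^4\cdot2^{4N-\mathbb E[X]}
\ \ge\ M^4\cdot2^{8N/3}.
\]
Proposition~\ref{prop:drawings} turns this into a bound for arrangements.

\begin{theorem}\label{thm:main}
For every even $m\ge2$ we have $B_{4m}\ge2^{4m(m-1)/3}\,M^4$.
\end{theorem}

\begin{corollary}
We have $b_n\ge(c-o(1))\,n^2$, where
\[
c=\frac{25}{12}-\frac98\log_23>0.3002.
\]
In particular, for all large $n$ there are more than $2^{0.3002\,n^2}$
non-isomorphic simple arrangements of $n$ pseudolines.
\end{corollary}

\begin{proof}
The sequence $B_n$ is non-decreasing, since any arrangement can be extended by a
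curve which crosses all the others to the left of their crossings. Take
$m=2\lfloor n/8\rfloor$, so that $4m\le n$ and $m^2=n^2/16-O(n)$.
Theorem~\ref{thm:main} and Proposition~\ref{prop:count} give
\[
b_n\ \ge\ b_{4m}\ \ge\ \Big(\frac43+32-18\log_23-o(1)\Big)m^2=(c-o(1))\,n^2.
\]
The numerical bound follows from $\log_23<1.585$.
\end{proof}

\section{Discussion}

We have favoured a short argument over a large constant, and the construction
leaves room in at least three places.
\begin{itemize}
\item Of the four ways to place the two rungs of a contested cell, three avoid a
crossing in that cell, but freezing keeps at most two. Counting all valid drawings
would require information on the joint distribution of nearby sites in a random
network.
\item A network has only one layer per transversal. The curves of a bundle could
make longer sequences of swaps between two transversals, but we know of no product
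formula for that count.
\item No three of our slabs overlap, so the choices counted in
\cite{Dumitrescu2020,Dallant2024,CDFS2024} are not used at all. It would be
interesting to combine the two kinds of choices.
\end{itemize}

\end{document}
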